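\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Separating orders of recurrence by counting digits]
{Separating $k$-recurrence from $(k+1)$-recurrence by counting digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Frantzikinakis, Lesigne and Wierdl proved that, for irrational
  $\alpha$, the integers $n$ with $\{n^k\alpha\}\in[1/4,3/4]$ form a
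  set of $(k-1)$-recurrence that fails $k$-recurrence. We give a short
  proof in which one union bound on decimal digits replaces the
  Fourier approximation and the van der Corput induction. The same
  count also recovers their theorem on sets of convergence.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Furstenberg \cite{Fu1} deduced Szemer\'edi's theorem on arithmetic
progressions from a recurrence theorem for the powers of a measure
preserving transformation. With Katznelson \cite{FK} he then extended
it to commuting transformations:

\begin{theorem}[{\bf Furstenberg and Katznelson}]\label{T:FK}
  If $T_1,\ldots,T_d$ are commuting measure preserving transformations
  of a probability space $(X,\mathcal X,\mu)$ and $\mu(A)>0$, then
  $$
  \liminf_{N\to\infty}\frac1N\sum_{n=1}^N
  \mu(A\cap T_1^{-n}A\cap\cdots\cap T_d^{-n}A)>0.
  $$
\end{theorem}

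One may ask for the return time $n$ to lie in a prescribed set.

\begin{definition}
  A set $S\subset\N$ is a set of \emph{$d$-recurrence for commuting
    transformations} if, under the hypotheses of Theorem~\ref{T:FK},
  some $n\in S$ always satisfies
  $$
  \mu(A\cap T_1^{-n}A\cap\cdots\cap T_d^{-n}A)>0.
  $$
  It is a set of \emph{$d$-recurrence} if this holds whenever
  $T_i=T^i$ for a single measure preserving transformation $T$.
\end{definition}

An example of Furstenberg \cite[pages 177--178]{Fu2} separates
$1$-recurrence from $2$-recurrence. The general problem is attributed
in \cite{FLW} to Bergelson:

\begin{question}
  Is $k$-recurrence strictly stronger than $(k-1)$-recurrence for
  every $k\geq2$?
\end{question}

Frantzikinakis, Lesigne and Wierdl showed that it is. Our purpose is
to give a simpler proof of their theorem. Throughout, $k\geq2$ is an
integer, $\alpha$ is irrational, $\T=\mathbb R/\mathbb Z$, and $\{t\}$
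and $\norm t$ are the fractional part of $t$ and its distance to the
integers.

\begin{bigthm}[\cite{FLW}]\label{T:A}
  The set
  $$
  S_k=\big\{n\in\N\colon\{n^k\alpha\}\in[1/4,3/4]\big\}
  $$
  is a set of $(k-1)$-recurrence, even for commuting transformations,
  and is not a set of $k$-recurrence.
\end{bigthm}

The substance of the theorem is its positive half. In \cite{FLW} this
is deduced from Theorem~\ref{T:FK} through a weighted mean ergodic
theorem. The weight is approximated by continuous functions and then
by trigonometric polynomials, after which the transformations are
removed one at a time, by induction, using van der Corput's lemma in
$L^2$ and the Cauchy--Schwarz inequality. The later and more general
treatments that we know of, such as \cite{Fr,FH}, also rest on repeated
use of van der Corput's lemma.

The proof below needs none of these steps. It quotes only the
equidistribution of the multiples of an irrational number, and
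Theorem~\ref{T:FK} in the form used in \cite{FLW}. (Some multiple
recurrence theorem is unavoidable, since Theorem~\ref{T:A} implies
Szemer\'edi's theorem.) Put $d=k-1$. To each $n$ we attach $m^d$
candidate returns, which overlap so heavily that $O(m^{d-1})$ bits
describe them all. If no return time lies in $S_k$, then each return
that occurs rules out a value for a different decimal digit of
$\{k!\,n\alpha\}$. So few bits cannot constrain so many digits, and
therefore returns are rare, contrary to Theorem~\ref{T:FK}.

Several ingredients are borrowed. Writing a configuration so that its
$i$-th point does not depend on the $i$-th parameter is the standard
device of the hypergraph approach to Szemer\'edi's theorem; see
Solymosi \cite{So} and, in ergodic theory, Tao \cite{Ta}. The sets
that result are the cylinder intersections of Babai, Nisan and Szegedy
\cite{BNS}. That there are few of them is a familiar observation, which
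also underlies higher arity VC-dimension \cite{CT}. Union bounds over
small families of patterns are common when the differences are chosen
at random; see Dahia \cite{Da}. What we have not seen elsewhere is the
use of a grid of powers of ten to run such an argument for the
deterministic set $S_k$.

The method also gives the companion result of \cite{FLW}.

\begin{definition}
  An infinite set $S\subset\N$ is a set of \emph{$d$-convergence} if,
  in every probability preserving system and for all bounded
  measurable $f_1,\ldots,f_d$, the average of $T^nf_1\cdots T^{dn}f_d$
  over $n\in S\cap[1,N]$ has a limit in $L^2$ as $N\to\infty$.
\end{definition}

\begin{bigthm}[\cite{FLW}]\label{T:B}
  Put $I_j=[1/10,2/10]$ for even $j$ and $I_j=[5/10,6/10]$ for odd
  $j$. The set
  $$
  S'_k=\bigcup_{j\geq1}
  \big\{n\in\N\cap[2^j,2^{j+1}]\colon\{n^k\alpha\}\in I_j\big\}
  $$
  is a set of $(k-1)$-convergence and is not a set of $k$-convergence.
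\end{bigthm}

Sections~\ref{S:bad} and~\ref{S:good} contain the whole proof of
Theorem~\ref{T:A}. Section~\ref{S:conv} is a supplement that adapts
the count to Theorem~\ref{T:B}, and Section~\ref{S:comb} records the
consequence for arithmetic progressions.

\section{A bad set for $k$-recurrence}\label{S:bad}

As in \cite{Fu2} and \cite{FLW}, the obstruction is a skew product on
a torus. We read it off from a single finite difference.

\begin{proposition}\label{P:bad}
  The set $S_k$ is not a set of $k$-recurrence.
\end{proposition}

\begin{proof}
  The map
  $$
  T(x_0,\ldots,x_{k-1})=(x_0+x_1,\ \ldots,\ x_{k-2}+x_{k-1},\ x_{k-1}+\alpha)
  $$
  preserves Haar measure on $\T^k$. By Pascal's rule,
  $(T^tx)_0=\sum_{i<k}\binom ti x_i+\binom tk\alpha$. The $k$-th
  difference in $t$ with step $n$ sends $\binom ti$ to $0$ for $i<k$,
  and sends $\binom tk$ to $n^k$. Hence
  \begin{equation}\label{E:diff}
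    \sum_{j=0}^k(-1)^{k-j}\binom kj\,(T^{jn}x)_0=n^k\alpha
    \quad\text{in }\T.
  \end{equation}
  The set $A=\{x\colon\norm{x_0}<2^{-k-2}\}$ has positive measure. If
  $x,T^nx,\ldots,T^{kn}x$ all lie in $A$, then \eqref{E:diff} gives
  $\norm{n^k\alpha}<1/4$, so $n\notin S_k$.
\end{proof}

\section{A good set for $(k-1)$-recurrence}\label{S:good}

From now on $d=k-1$ and $\beta=k!\,\alpha$. The irrationality of
$\alpha$ enters through the following fact.

\begin{lemma}\label{L:digits}
  Let $p_1,\ldots,p_r$ be distinct numbers among $1,10,10^2,\ldots$,
  and let $J_1,\ldots,J_r\subset\T$ be arcs of length $3/4$. The set
  of $n$ such that $p_jn\beta\in J_j$ for all $j$ has upper density at
  most $(9/10)^r$.
\end{lemma}

\begin{proof}
  An arc $J$ of length $3/4$ misses one of the ten intervals
  $[a/10,(a+1)/10)$. So the condition $10^tn\beta\in J$ forbids one
  value of the $(t+1)$-st decimal digit of $\{n\beta\}$. The points of
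  $[0,1)$ that obey such prohibitions in $r$ different places form a
  finite union of intervals of total length $(9/10)^r$, and the
  sequence $\{n\beta\}$ is equidistributed.
\end{proof}

\begin{proposition}\label{P:good}
  Let $T_1,\ldots,T_d$ be commuting measure preserving transformations
  of a probability space $(X,\mathcal X,\mu)$, let $A\in\mathcal X$,
  and put $A_n=A\cap T_1^{-n}A\cap\cdots\cap T_d^{-n}A$. If
  $\mu(A_n)=0$ for all $n\in S_k$, then
  $\frac1N\sum_{n=1}^N\mu(A_n)\to0$.
\end{proposition}

\begin{proof}
  Given $\varepsilon>0$, choose an integer $m\geq2$ so large that
  \begin{equation}\label{E:m}
    (8d)^{dm^{d-1}}\,(9/10)^{\varepsilon m^d}\leq\varepsilon.
  \end{equation}
  Let $Y$ be the grid of the $m^d$ points $y=(y_1,\ldots,y_d)$ with
  $y_i\in\{10^{am^{i-1}}\colon a=0,\ldots,m-1\}$. By uniqueness of
  expansions in base $m$, the products $y_1\cdots y_d$ are distinct
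  powers of ten. With $L=10^{m^d}$, put
  $$
  h_y=y_1+\cdots+y_d,\qquad
  x_y=T_1^{L-y_1}\cdots T_d^{L-y_d}x,
  $$
  and consider the set of returns
  $$
  D_x(n)=\{y\in Y\colon x_y\in A_{n+h_y}\}.
  $$
  Each map $x\mapsto x_y$ preserves $\mu$. So by hypothesis, for
  almost every $x$,
  \begin{equation}\label{E:avoid}
    \norm{(n+h_y)^k\alpha}<1/4
    \quad\text{for all }n\in\N\text{ and }y\in D_x(n).
  \end{equation}
  Fix such an $x$.

  The only term of $(n+y_1+\cdots+y_d)^k$ that contains all $k$
  variables is $k!\,ny_1\cdots y_d$. Grouping the other terms by a
  missing variable, we get
  \begin{equation}\label{E:expand}
    (n+h_y)^k\alpha=y_1\cdots y_d\,n\beta+h_y^k\alpha+\sum_{i=1}^dq_i(n,y),
  \end{equation}
  where the polynomial $q_i$ does not involve $y_i$. Define the
  \emph{type} of $n$ to be the list recording, for each
  $i=1,\ldots,d$ and $y\in Y$,
  \begin{itemize}
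  \item[(a)] whether $T_i^{n+h_y}x_y$ lies in $A$;
  \item[(b)] which of the $4d$ intervals
    $\big[\frac a{4d},\frac{a+1}{4d}\big)$ contains $\{q_i(n,y)\}$.
  \end{itemize}
  Neither answer depends on $y_i$: in (a), it cancels from the
  exponent of $T_i$. Hence there are at most $(8d)^{dm^{d-1}}$ types.

  Let $n$ range over the integers of one type. Since the condition
  $x_y\in A$ does not involve $n$, (a) shows that $D_x(n)$ is a fixed
  set $D$. For $y\in D$, the left side of \eqref{E:expand} stays
  modulo $1$ in an arc of length $1/2$, by \eqref{E:avoid}, and
  $\sum_iq_i(n,y)$ stays in an arc of length $1/4$, by (b). Thus
  $y_1\cdots y_d\,n\beta$ stays in an arc of length $3/4$. By
  Lemma~\ref{L:digits}, the integers of this type have upper density
  at most $(9/10)^{|D|}$.

  Adding over the types and using \eqref{E:m}, we see that the set of
  $n$ with $|D_x(n)|\geq\varepsilon m^d$ has upper density at most
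  $\varepsilon$. Therefore
  $$
  \limsup_{N\to\infty}\frac1N\sum_{n=1}^N\frac{|D_x(n)|}{m^d}\leq2\varepsilon
  \quad\text{for almost every }x.
  $$
  These averages lie in $[0,1]$. Since
  $\int|D_x(n)|\,d\mu(x)=\sum_{y\in Y}\mu(A_{n+h_y})$, their integrals
  equal $\frac1N\sum_{n=1}^N\mu(A_n)+o(1)$. Fatou's lemma now gives
  $\limsup_N\frac1N\sum_{n=1}^N\mu(A_n)\leq2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
  If $\mu(A)>0$, then Theorem~\ref{T:FK} rules out the conclusion of
  Proposition~\ref{P:good}, so $\mu(A_n)>0$ for some $n\in S_k$. The
  other half is Proposition~\ref{P:bad}.
\end{proof}

It may help to see the count in the first case beyond Furstenberg's.

\begin{example}
  Let $k=3$, $T_1=T$ and $T_2=T^2$. Up to a shift by $3L$, we inspect
  the orbit of $x$ along the $m^2$ progressions
  $$
  -y_1-2y_2,\qquad n-y_2,\qquad 2n+y_1,
  $$
  whose differences are $n+y_1+y_2$. The first terms do not move with
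  $n$, and the other terms occupy at most $2m$ positions. In the same
  way, the two brackets in
  $$
  (n+y_1+y_2)^3=6ny_1y_2+(y_1+y_2)^3
  +\big[n^3+3n^2y_2+3ny_2^2\big]+\big[3n^2y_1+3ny_1^2\big]
  $$
  take at most $2m$ values for each $n$. So there are at most
  $16^{2m}$ types, while a type with $\varepsilon m^2$ returns has
  upper density at most $(9/10)^{\varepsilon m^2}$.
\end{example}

\section{Good and bad sets for convergence}\label{S:conv}

For Theorem~\ref{T:B} we replace Lemma~\ref{L:digits} by Hoeffding's
inequality \cite{Ho}: a sum of at most $r$ independent random
variables, each with values in an interval of length $1$, exceeds its
mean by more than $\delta r$ with probability at most
$\exp(-2\delta^2r)$. This gives the following case of the weighted
ergodic theorem of \cite{FLW}.

\begin{proposition}\label{P:weighted}
  Let $I\subset\T$ be an arc and $g=\one_I-|I|$. For commuting measure
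  preserving transformations $T_1,\ldots,T_d$ and
  $f_1,\ldots,f_d\in L^\infty(\mu)$,
  $$
  F_N=\frac1N\sum_{n=1}^Ng(n^k\alpha)\,T_1^nf_1\cdots T_d^nf_d\to0
  \quad\text{in }L^2(\mu).
  $$
\end{proposition}

\begin{proof}
  By linearity and uniform approximation we may take $f_i=\one_{B_i}$.
  Then $F_N$ is real and $|F_N|\leq1$, so it is enough to show that
  $\int_BF_N\,d\mu\to0$ uniformly in $B\in\mathcal X$. Put
  $A_n=B\cap T_1^{-n}B_1\cap\cdots\cap T_d^{-n}B_d$. Fix an integer
  $b\geq3$ and choose $m$ with
  $$
  (2bd)^{dm^{d-1}}\exp(-2m^d/b^2)\leq1/b.
  $$
  Define $Y$, $L$, $D_x(n)$ and types as in Section~\ref{S:good}, with
  $b$ in place of $10$, with $B_i$ in place of $A$ in (a), and with
  $bd$ equal intervals in (b). For each $x$ there are at most
  $(2bd)^{dm^{d-1}}$ types. The numbers
  $\xi_y(n)=\lfloor b\{y_1\cdots y_d\,n\beta\}\rfloor$, $y\in Y$, are
  the first $m^d$ digits of $\{n\beta\}$ in base $b$.

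  Fix $x$. On one type, $D_x(n)$ is a fixed set $D$, and
  \eqref{E:expand} provides constants $\theta_y\in\T$ such that
  $$
  (n+h_y)^k\alpha\in J_y(\xi_y(n)),\quad\text{where }
  J_y(a)=\theta_y+[a/b,(a+2)/b).
  $$
  Let $G_y(a)$ be the maximum of $g$ on $J_y(a)$. The function $g$ has
  integral zero and is constant on all but at most four of the arcs
  $J_y(0),\ldots,J_y(b-1)$, so $G_y$ has mean at most $4/b$. By
  Hoeffding's inequality and the choice of $m$, the proportion of
  digit strings $(\xi_y)_{y\in Y}$ that satisfy
  $\sum_{y\in D}G_y(\xi_y)>5m^d/b$ for some type is at most $1/b$.

  By equidistribution, once $N$ exceeds a bound independent of $x$ and
  $B$, each string occurs for at most $2Nb^{-m^d}$ of the integers
  $n\leq N$. Then
  $$
  \frac1N\sum_{n=1}^N\frac1{m^d}\sum_{y\in D_x(n)}g\big((n+h_y)^k\alpha\big)
  \leq\frac5b+\frac2b.
  $$
  Integrating in $x$ and using $h_y\leq dL$, we get
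  $\int_BF_N\,d\mu\leq7/b+2dL/N$. The same argument applies to $-g$,
  and $b$ is arbitrary.
\end{proof}

The remaining deduction follows \cite{FLW}.

\begin{proof}[Proof of Theorem~\ref{T:B}]
  Write $P_n=T^nf_1\cdots T^{dn}f_d$. Proposition~\ref{P:weighted},
  applied to the arcs $I_1$ and $I_2$, shows that
  $\sum_{2^j<n\leq M}(\one_{S'_k}(n)-1/10)P_n$ has $L^2$ norm
  $o(2^j)$, uniformly for $M\leq2^{j+1}$. Adding over $j$ gives
  $$
  \frac1N\sum_{n=1}^N\Big(\one_{S'_k}(n)-\frac1{10}\Big)P_n\to0
  \quad\text{in }L^2(\mu).
  $$
  In particular $S'_k$ has density $1/10$. Host and Kra \cite{HK}
  proved that $\frac1N\sum_{n=1}^NP_n$ converges in $L^2(\mu)$, so
  the averages along $S'_k$ converge to the same limit.

  Now take the system of Proposition~\ref{P:bad} and the functions
  $f_j(x)=\exp\big(2\pi i(-1)^{k-j}\binom kjx_0\big)$, $0\leq j\leq k$.
  By \eqref{E:diff},
  $T^nf_1\cdots T^{kn}f_k=\exp(2\pi in^k\alpha)\overline{f_0}$. If
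  $S'_k$ were a set of $k$-convergence, then
  $$
  \sigma_N=\frac1N\sum_{n=1}^N\one_{S'_k}(n)\cos(2\pi n^k\alpha)
  $$
  would converge, and so would $2\sigma_{2^{j+1}}-\sigma_{2^j}$. The
  latter is the same average taken over $(2^j,2^{j+1}]$. It is at
  least $\frac1{10}\cos(2\pi/5)-o(1)$ for even $j$ and at most $o(1)$
  for odd $j$, a contradiction.
\end{proof}

\section{Combinatorial consequence}\label{S:comb}

By Furstenberg's correspondence (see \cite[pages 528--529]{FKO}), $S$
is a set of $r$-recurrence exactly when every set of integers of
positive upper density contains an $(r+1)$-term arithmetic progression
with difference in $S$. As in \cite{FLW}, Theorem~\ref{T:A} therefore
has the following reading.

\begin{corollary}
  Every set of integers of positive upper density contains a $k$-term
  arithmetic progression with difference in $S_k$, but some such set
  contains no $(k+1)$-term progression with difference in $S_k$.
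\end{corollary}

\end{document}
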